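\documentclass[prd,nofootinbib,aps,tightenlines,floatfix]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Negative parity pentaquarks in large $N_c$ QCD for arbitrary antiquark mass}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $1/N_c$ mass relations known for the negative parity pentaquarks
$\bar Q q^4$ hold in the heavy quark limit or to first order in $1/m_Q$, and
the light states have been treated only at leading order. We derive the mass
operator for $q=u,d$ to all orders in $1/N_c$, for an antiquark of any mass.
Color enhances the antiquark spin interactions by a factor $N_c$ over the
counting used previously. The two towers of light exotics, predicted earlier
to be degenerate, are therefore split at order $N_c^0$. We find a quadratic
relation among eight physical masses which is free of mixing angles and holds
to all orders in $1/m_Q$, up to $O(1/N_c^3)$ corrections to the masses. It
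contains the most accurate heavy quark relation as a limit, and gives a linear
relation of the same accuracy among the light
$\mathbf{\overline{10}},\mathbf{27},\mathbf{35}$. Other relations connect the
pentaquarks to ordinary baryons, two of them to all orders in SU(3) breaking.
In the quark model with two-body forces the quadratic relation is exact.
\end{abstract}

\maketitle

\section{Introduction}

Baryons in QCD with a large number of colors \cite{tHooft,Witten} fall into
towers of a contracted spin-flavor symmetry \cite{GSDM,DJM1}. The breaking of
this symmetry can be expanded in quark operators \cite{DJM2,LMR}, which for the
ground state baryons gives a hierarchy of mass relations, each with a definite
order in $1/N_c$ \cite{JL}. States of mixed spin-flavor symmetry are treated
by separating one quark from a symmetric core \cite{CCGL,SN}.

Exotic baryons were brought into this framework in
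Refs.~\cite{CoLe,JM,PSpos}. The negative parity pentaquarks, with all
constituents in $s$-wave orbitals, were studied by Pirjol and Schat \cite{PS}
and by Wessling \cite{MW}. For an infinitely heavy antiquark, Ref.~\cite{PS}
found two mass relations with $O(1/N_c^2)$ corrections. For a light antiquark
it worked at leading order, and concluded that all exotic states are degenerate
up to $O(1/N_c)$. Reference~\cite{MW} showed that one of the two heavy quark
relations is corrected only at $O(1/N_c^3)$, and gave relations among the
hyperfine splittings at first order in $1/m_Q$. Operators breaking SU(3) were
added in Ref.~\cite{MWthesis}. To our knowledge these are the most accurate
results available.

The experimental signals which prompted those papers were not confirmed, and
the hidden charm pentaquarks \cite{LHCb} have a different quark content. Stable
heavy pentaquarks have been argued to exist in the combined large $N_c$ and
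heavy quark limit, but their existence in the real world is an open
question \cite{CHL}.

In this paper we remove the restriction to the heavy quark limit without
losing accuracy in $1/N_c$. Our main result, Eq.~(\ref{A}), relates eight
physical masses up to $O(1/N_c^3)$ corrections, and applies equally to
$\bar s$, $\bar c$ and $\bar b$. It follows from an all-orders form of the mass
operator, which also gives the complete set of linear relations among the mass
matrix elements, each with its exact order. The derivation requires a
correction to the power counting of Refs.~\cite{PS,MW}: the antiquark and the
quark which neutralizes its color count together as one body. This removes the
degeneracy of the light exotics found in Ref.~\cite{PS}.

The rest of the paper proceeds as follows. Section II constructs the states and
derives the counting rule. In Sec.~III we obtain the mass operator and the mass
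relations, take their heavy and light quark limits, and add strange quarks.
Section IV tests the results in the quark model, and Sec.~V gives numerical
estimates. The Appendix contains the matrix elements used in the text.

\section{Exotic states and power counting}

We take $N_c$ odd, and keep spin and isospin fixed as $N_c\to\infty$. The
states contain $n=N_c+1$ quarks $u,d$ in a common $s$-wave orbital, and an
$s$-wave antiquark $\bar Q=\bar s,\bar c,\bar b$ with spin $\mathbf j$.

A connected diagram joining $k$ quark or antiquark lines is a sum of color
structures built from Kronecker deltas, each with a weight of at most
$N_c^{1-k}$ \cite{Witten,LMR}. With the color indices retained, the effective
Hamiltonian is thus
\begin{equation}\label{H}
H=\sum_{k\ge1}N_c^{1-k}\sum_{i_1,\dots,i_k} w_k(i_1,\dots,i_k)
+\sum_{k\ge0}N_c^{-k}\sum_{i_1,\dots,i_k}\bar w_k(\bar Q;i_1,\dots,i_k)\,.
\end{equation}
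The inner sums run over distinct quarks. Each $w_k,\bar w_k$ is a sum of such
color structures times spin-flavor matrices, with coefficients which stay
bounded as $N_c\to\infty$. We impose invariance under rotations, isospin and
time reversal. Acting on $N_c$ quarks, the first sum is the mass operator $H_B$
of the ordinary baryons. A relative $O(1/N_c)$ change of $w_k$ inside the
pentaquark can be absorbed into $\bar w_k$.

Apart from the antiquark rest mass, the coefficients may be any bounded
functions of $m_Q$. Those multiplying $\mathbf j$ are $O(\epsilon)$, where
$\epsilon\sim\Lambda_{\rm QCD}/m_Q$ for a heavy antiquark \cite{IsWi} and
$\epsilon\sim1$ for $\bar s$. We do not expand in $\epsilon$.
Equation~(\ref{H}) with this counting is our only dynamical input. As in
Refs.~\cite{JM,PS,MW}, we assume that the states exist, neglect their widths,
and apply the counting term by term in $k$.

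We first construct the states. Let $P^c_{ik}$ and $P_{ik}$ exchange,
respectively, the color and the spin-flavor indices of two quarks. Let $E_i$ be
the color contraction of quark $i$ with the antiquark, equal to $N_c$ times the
projector on their singlet. Denote by $|\chi\rangle$ the normalized color state
in which quark $n$ forms a singlet with the antiquark, and the other $N_c$
quarks (the core) are antisymmetrized. For $i\le N_c$,
\begin{equation}\label{color}
E_n|\chi\rangle=N_c|\chi\rangle\,,\qquad
E_i|\chi\rangle=P^c_{in}|\chi\rangle\,,\qquad
\langle\chi|P^c_{in}|\chi\rangle=\frac1{N_c}\,.
\end{equation}
The permutations of $\chi$ span the color singlets. Every pentaquark state is
therefore of the form
\begin{equation}
|\Theta(\phi)\rangle=\sqrt{N_c}\,{\cal A}\,(\chi\otimes\phi)\,,
\end{equation}
where ${\cal A}$ projects on states antisymmetric in all quarks, and the
spin-flavor wave function $\phi$ is symmetric in the core. On such a product
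${\cal A}=(1-\sum_{i\le N_c}P^c_{in}P_{in})/n$, so Eq.~(\ref{color}) gives
\begin{equation}\label{norm}
\langle\chi|\Theta(\phi)\rangle=\frac{\Pi\phi}{\sqrt{N_c}}\,,\qquad
\langle\Theta(\phi')|\Theta(\phi)\rangle=\langle\phi'|\Pi|\phi\rangle\,,\qquad
\Pi=\frac{N_c-P}{N_c+1}\,,\qquad P=\sum_{i\le N_c}P_{in}\,.
\end{equation}
The operator $P$ equals $N_c$ on the symmetric representation of SU(4) and $-1$
on the mixed symmetric one, so $\Pi$ projects on the latter. We denote the
isospin and spin of the $n$ quarks by $(I,S)$, and the total spin by
$\mathbf J=\mathbf S+\mathbf j$. The multiplets present at $N_c=3$ are
\cite{PS}
\begin{equation}\label{states}
(I,S)=(0,1)\,,\ (1,0)\,,\ (1,1)\,,\ (1,2)\,,\ (2,1)\,.
\end{equation}

We next eliminate color from Eq.~(\ref{H}). Since $H$ commutes with ${\cal A}$,
it can be applied directly to $\chi\otimes\phi$. Each color structure is either
a permutation $\pi^c$ of the $k$ quarks involved, or a product $\pi^cE_i$ with
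$i$ among them. By Eq.~(\ref{color}), $E_i$ becomes a transposition for
$i\ne n$, and a factor $N_c$ for $i=n$. Next to ${\cal A}$, a color permutation
equals its sign times the inverse spin-flavor permutation. There are four cases.
\begin{itemize}
\item The terms $w_k$ without quark $n$ give $H_B$ acting on the core.
\item The terms $w_k$ with quark $n$ act on $k-1$ core quarks, with weight
$N_c^{1-k}$.
\item The terms $\bar w_k$ without quark $n$ act on $k$ core quarks, with weight
$N_c^{-k}$.
\item The terms $\bar w_k$ with quark $n$ act on $k-1$ core quarks. Their weight
is $N_c^{1-k}$ if they contain $E_n$, and $N_c^{-k}$ otherwise.
\end{itemize}
The mass operator on the spin-flavor wave functions is therefore
\begin{equation}\label{rule}
{\cal M}=\Pi\,(H_B+h)\,\Pi\,,\qquad h=\sum_{r\ge0}N_c^{-r}\,h^{(r)}\,.
\end{equation}
Here $h^{(r)}$ is an $r$-body operator on the core, with arbitrary dependence
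on $\mathbf j$ and on the spin $\mathbf s$ and isospin $\mathbf t$ of quark $n$.

The rule (\ref{rule}) cannot be strengthened. Let $W_n$ be any spin-flavor
operator symmetric in the core, and $W_i=P_{in}W_nP_{in}$. On color singlets
$E_n=N_c|\chi\rangle\langle\chi|$. Permutation symmetry and Eq.~(\ref{norm})
then give the exact identity
\begin{equation}\label{converse}
\langle\Theta(\phi')|\sum_{i=1}^nE_iW_i|\Theta(\phi)\rangle
=(N_c+1)\,\langle\phi'|\Pi\, W_n\,\Pi|\phi\rangle\,.
\end{equation}
The choice $W_n=h/(N_c+1)$ produces any $h$ from terms allowed in
Eq.~(\ref{H}).

In particular, $\mathbf j\cdot\mathbf s$ enters at order $N_c^0$, as it does in
a meson. References~\cite{PS,MW} followed Ref.~\cite{JM} in dropping color from
the start and counting the antiquark as a separate body, which places this
operator at order $1/N_c$. The missing factor is the eigenvalue $N_c$ of $E_n$.

\section{Mass relations to all orders in $1/m_Q$}

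The operators in Eq.~(\ref{rule}) are highly redundant. We reduce them to all
orders at once by passing to rotor variables, an idea taken from the relation
between the quark and soliton representations \cite{Manohar,DJM1} and from the
bound state picture of heavy baryons \cite{CK}. No soliton dynamics is assumed.

The core states have equal spin and isospin, and can be identified with
Wigner functions on SU(2). Let $X^{ia}$ be the associated SO(3) matrix, whose
elements commute. The core spin and isospin obey $S_c^i=-X^{ia}I_c^a$. We show
in the Appendix that the remaining SU(4) generators are
\begin{equation}\label{G}
G_c^{ia}=-\frac{N_c+2}{4}
\left[1-\frac{{\rm ad}^2}{(N_c+2)^2}\right]^{1/2}X^{ia}\,,\qquad
{\rm ad}\,O\equiv[\mathbf S_c^2,O]\,.
\end{equation}

We call an operator {\em regular} if it has an expansion
$\sum_{m\ge0}N_c^{-m}h_m$, where $h_m$ is a polynomial with bounded coefficients
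in $X,\mathbf S_c,\mathbf s,\mathbf t,\mathbf j$, of degree at most $m$ in
$\mathbf S_c$. Products of regular operators are regular. Since ${\rm ad}$
raises the degree by at most one, $G_c/N_c$ is regular, as are
$\mathbf S_c/N_c$ and $\mathbf I_c/N_c$. An $r$-body core operator is a
polynomial of degree $r$ in the generators, including the quark number, so $h$
is regular.

Now introduce
\begin{equation}
t'^{\,i}=X^{ia}t^a\,,\qquad \mathbf K=\mathbf s+\mathbf t'\,,\qquad
R^i=S_c^i-t'^{\,i}=-X^{ia}I^a\,.
\end{equation}
The vectors $\mathbf R,\mathbf t',\mathbf s,\mathbf j$ are mutually commuting
isoscalar angular momenta, with $\mathbf S=\mathbf R+\mathbf K$ and
$\mathbf R^2=\mathbf I^2$. Each $h_m$ is a sum of functions of $X$ times
polynomials in these vectors, of degree at most $m$ in $\mathbf R$. Averaging
over isospin rotations replaces the functions of $X$ by constants. Thus $X$
drops out of any regular isoscalar operator.

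The baryon mass operator has the form
$H_B=M_B(\mathbf S_c^2)=N_cf(\mathbf S_c^2/N_c^2)$, with $f$ a power series
\cite{DJM1,DJM2}. Since
$\mathbf S_c^2=\mathbf I^2+2\,\mathbf R\cdot\mathbf t'+\frac34$, the operator
$(\mathbf S_c^2)^p-(\mathbf I^2)^p$ has degree $2p-1$. It is multiplied by
$N_c^{1-2p}$, so $H_B-M_B(\mathbf I^2)$ is regular.

It remains to treat the projector. From
$P=\frac14N_c+\mathbf s\cdot\mathbf S_c+\mathbf t\cdot\mathbf I_c
+4s^it^aG_c^{ia}$ we see that $\Pi$ is regular. Its leading term
$\Pi_0=\frac34+\mathbf s\cdot\mathbf t'$ projects on $K=1$. Two nearby
orthogonal projectors are related by $\Pi=U\Pi_0U^\dagger$, with the unitary
operator \cite{Kato}
\begin{equation}
U=\left[\Pi\,\Pi_0+(1-\Pi)(1-\Pi_0)\right]
\left[1-(\Pi-\Pi_0)^2\right]^{-1/2}.
\end{equation}
Expanding the square root shows that $U$ is regular. It commutes with
$\mathbf I$, $\mathbf S$ and $\mathbf j$, and so preserves the labels of the
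states. Replacing ${\cal M}$ by
$U^\dagger{\cal M}U=\Pi_0U^\dagger(H_B+h)U\Pi_0$, we obtain
\begin{equation}\label{all}
{\cal M}=M_B(\mathbf I^2)+\sum_{m\ge0}N_c^{-m}\,
h_m(\mathbf R,\mathbf K,\mathbf j)\,,\qquad K=1\,,\qquad
\deg_{\mathbf R}h_m\le m\,.
\end{equation}
Conversely, every invariant polynomial $h_m$ can occur. The substitution
$\mathbf R\to\mathbf S_c$, $K^i\to s^i-4G_c^{ia}t^a/N_c$ turns $N_c^{-m}h_m$
into an operator of the form (\ref{rule}). This reproduces $N_c^{-m}h_m$ up to
terms of lower degree or higher order, which can be removed successively in the
same way.

The invariants are easily listed. A scalar is obtained by contracting symmetric
traceless tensors of rank $a\le2$ in $\mathbf K$, $b\le1$ in $\mathbf j$ and
$l$ in $\mathbf R$, and multiplying by a power of $\mathbf R^2=\mathbf I^2$.
Time reversal (combined with an isospin rotation) flips all three vectors, so
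a hermitian invariant has $a+b+l$ even. The triangle inequality leaves
$(a,b,l)=(000),(110);\,(101),(011),(211);\,(202),(112);\,(213)$. With
\begin{equation}
D=\mathbf K\cdot\mathbf R=\tfrac12(\mathbf S^2-\mathbf I^2-2)\,,
\end{equation}
these eight structures can be represented, in the same order, by
\begin{equation}\label{basis}
1\,,\ \ \mathbf j\cdot\mathbf K\,;\qquad
D\,,\ \ \mathbf j\cdot\mathbf S\,,\ \ \{\mathbf j\cdot\mathbf K,D\}\,;\qquad
D^2\,,\ \ D\,\mathbf j\cdot\mathbf S\,;\qquad D^2\,\mathbf j\cdot\mathbf S\,.
\end{equation}
The four groups have $l=0,1,2,3$. A member of group $l$ times
$(\mathbf I^2)^p$ first enters the sum in Eq.~(\ref{all}) at order
$N_c^{-l-2p}$. This is a complete operator basis to all orders. Its first terms
are
\begin{align}\label{Mop}
{\cal M}={}&c_0+c_1\mathbf I^2+c_2D+c_3D^2\nonumber\\
&+b_0\,\mathbf j\cdot\mathbf K+b_1\,\mathbf j\cdot\mathbf S
+b_2\{\mathbf j\cdot\mathbf K,D\}+b_3\,\mathbf I^2\,\mathbf j\cdot\mathbf K
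+b_4\,D\,\mathbf j\cdot\mathbf S+O(1/N_c^3)\,,
\end{align}
with the orders of the coefficients given in Table~\ref{tab}. The operator
$\mathbf I^2$ has degree two, so its $O(1/N_c)$ coefficient comes entirely from
$M_B$:
\begin{equation}\label{c1}
c_1=\tfrac13(M_\Delta-M_N)+O(1/N_c^2)\,.
\end{equation}

\subsection{Mass relations for arbitrary antiquark mass}

Adding the antiquark spin to Eq.~(\ref{states}) gives nine states, whose mass
matrix has eleven real parameters. We write its diagonal elements as
$m_{IS}+g_{IS}\,\mathbf j\cdot\mathbf S$. The unmixed masses $M_{I,J}$ are
\begin{equation}
M_{I,\frac12}=m_{I1}-g_{I1}\,,\quad
M_{I,\frac32}=m_{I1}+\tfrac12g_{I1}\quad(I=0,2)\,,\qquad
M_{1,\frac52}=m_{12}+g_{12}\,.
\end{equation}
The isovectors with $J=\frac12$ and $\frac32$ have the mass matrices
\begin{equation}\label{mix}
{\cal M}_{\frac12}=\begin{pmatrix}m_{10}&\frac1{\sqrt2}x_-\\[2pt]
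\frac1{\sqrt2}x_-&m_{11}-g_{11}\end{pmatrix},\qquad
{\cal M}_{\frac32}=\begin{pmatrix}m_{11}+\frac12g_{11}&\frac{\sqrt5}4x_+\\[2pt]
\frac{\sqrt5}4x_+&m_{12}-\frac32g_{12}\end{pmatrix}.
\end{equation}
For $N_c\ge5$ the state with $(I,J)=(2,\frac32)$ mixes with an additional $S=2$
state. The other eight masses are eigenvalues of ${\cal M}$ for every $N_c$, and
only they will appear in our relations among physical masses.

The operator $\mathbf j\cdot\mathbf K$ has $g_{IS}=(D+2)/[S(S+1)]$ by the
projection theorem. Its eigenvalues are $\frac12$ and $-1$, which fixes
$x_\pm=1$ with a suitable choice of phases. The other entries of
Table~\ref{tab} follow by multiplication with the diagonal operators $D$ and
$\mathbf I^2$.

\begin{table}
\begin{tabular}{c|c|ccccc}
\hline
operator & order & $m_{01}$ & $m_{10}$ & $m_{11}$ & $m_{12}$ & $m_{21}$\\
\hline\hline
$1$ & $N_c$ & 1 & 1 & 1 & 1 & 1\\
$\mathbf I^2$ & $1/N_c$ & 0 & 2 & 2 & 2 & 6\\
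$D$ & $1/N_c$ & 0 & $-2$ & $-1$ & 1 & $-3$\\
$D^2$ & $1/N_c^2$ & 0 & 4 & 1 & 1 & 9\\
$\mathbf I^2D$ & $1/N_c^3$ & 0 & $-4$ & $-2$ & 2 & $-18$\\
\hline
\end{tabular}
\qquad
\begin{tabular}{c|c|cccccc}
\hline
operator & order & $g_{01}$ & $g_{11}$ & $g_{12}$ & $g_{21}$ & $x_-$ & $x_+$\\
\hline\hline
$\mathbf j\cdot\mathbf K$ & $\epsilon$ & 1 & $1/2$ & $1/2$ & $-1/2$ & 1 & 1\\
$\mathbf j\cdot\mathbf S$ & $\epsilon/N_c$ & 1 & 1 & 1 & 1 & 0 & 0\\
$\{\mathbf j\cdot\mathbf K,D\}$ & $\epsilon/N_c$ & 0 & $-1$ & 1 & 3 & $-3$ & 0\\
$\mathbf I^2\,\mathbf j\cdot\mathbf K$ & $\epsilon/N_c^2$ & 0 & 1 & 1 & $-3$ & 2 & 2\\
$D\,\mathbf j\cdot\mathbf S$ & $\epsilon/N_c^2$ & 0 & $-1$ & 1 & $-3$ & 0 & 0\\
$\mathbf I^2\,\mathbf j\cdot\mathbf S$ & $\epsilon/N_c^3$ & 0 & 2 & 2 & 6 & 0 & 0\\
\hline
\end{tabular}
\caption{Matrix elements of all operators through $O(1/N_c^2)$, and of two
operators of order $1/N_c^3$. The second column is the order of the
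coefficient.}
\label{tab}
\end{table}

Two combinations of matrix elements vanish for all nine operators in
Eq.~(\ref{Mop}):
\begin{align}
{\cal R}_1&\equiv2m_{01}-2m_{10}-m_{12}+m_{21}=O(1/N_c^3)\,,\label{R1}\\
{\cal R}_2&\equiv2(g_{01}-g_{21})+3(g_{11}-g_{12})-4x_-+x_+
=O(\epsilon/N_c^3)\,.\label{R2}
\end{align}
Using also Eq.~(\ref{c1}), four more relations hold at the preceding order:
\begin{align}
2m_{10}-3m_{11}+m_{12}&=O(1/N_c^2)\,,\label{R3}\\
3m_{12}+m_{21}-4m_{01}-4(M_\Delta-M_N)&=O(1/N_c^2)\,,\label{R4}\\
2g_{01}+g_{21}-3g_{12}&=O(\epsilon/N_c^2)\,,\label{R5}\\
2(x_+-x_-)-3(g_{12}-g_{11})&=O(\epsilon/N_c^2)\,.\label{R6}
\end{align}
The eleven rows of Table~\ref{tab} are linearly independent, and their
coefficients are unconstrained apart from Eq.~(\ref{c1}). The list
(\ref{R1})--(\ref{R6}) is therefore complete and its errors are sharp. No linear
relation among these matrix elements has an error smaller than $O(1/N_c^3)$.

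At finite $m_Q$ the matrix elements cannot be read off from the spectrum,
because of the mixing in Eq.~(\ref{mix}). We now eliminate the mixing angles.
Let $T_J$ be the sum and $\delta_J$ the difference of the two physical isovector
masses with spin $J=\frac12,\frac32$, and define
\begin{align}
Y&=\tfrac{20}3M_{0,\frac32}+\tfrac{10}3M_{2,\frac12}-4M_{1,\frac52}
-5T_{\frac12}+2T_{\frac32}\,,\\
Z&=6M_{0,\frac12}+\tfrac43M_{0,\frac32}+\tfrac{11}3M_{2,\frac12}+M_{1,\frac52}
-4T_{\frac12}-2T_{\frac32}\,.
\end{align}
Denote the differences of the diagonal entries in Eq.~(\ref{mix}) by
\begin{equation}
p=m_{11}-g_{11}-m_{10}\,,\qquad
q=m_{12}-\tfrac32g_{12}-m_{11}-\tfrac12g_{11}\,,
\end{equation}
so that $\delta_{1/2}^2=p^2+2x_-^2$ and $\delta_{3/2}^2=q^2+\frac54x_+^2$.
These sums of squares can be rewritten as
\begin{align}
9\,\delta_{\frac12}^2&=\alpha^2+2u^2\,,&\alpha&=4x_--p\,,&u&=2p+x_-\,,
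\nonumber\\
36\,\delta_{\frac32}^2&=\beta^2+20v^2\,,&\beta&=4q-5x_+\,,&v&=q+x_+\,.
\label{squares}
\end{align}
With $y=(5\alpha+\beta)/3$ and $z=(2\alpha+\beta)/3$ one has
$y^2-\frac52z^2=\frac53\alpha^2-\frac16\beta^2$. This gives the identity
\begin{equation}\label{F}
F\equiv15\,\delta_{\frac12}^2-6\,\delta_{\frac32}^2-Y^2+\tfrac52Z^2
=(y^2-Y^2)+\tfrac52(Z^2-z^2)+\tfrac{10}3(u^2-v^2)\,.
\end{equation}

Substitution of the definitions shows that, exactly,
\begin{equation}\label{Yy}
Y-y=\tfrac53\,(2{\cal R}_1+{\cal R}_2)\,.
\end{equation}
Since $Y=O(\epsilon+1/N_c)$, the first term on the right of Eq.~(\ref{F}) is
$O(\epsilon/N_c^3,1/N_c^4)$. For the other two terms we use Table~\ref{tab}.
Up to $O(\epsilon/N_c^2,1/N_c^3)$,
\begin{align}
v&=2c_2-2b_1-b_2\,,&u&=v-6c_3\,,\nonumber\\
z&=v-9b_2+2c_3\,,&Z&=z+8c_3\,.\label{uvz}
\end{align}
The large coefficient $b_0$ has cancelled, so all four quantities are
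$O(1/N_c)$. The last two terms of Eq.~(\ref{F}) thus add up to
\begin{equation}
20c_3(Z+z-u-v)=360\,c_3(c_3-b_2)\,,
\end{equation}
up to $O(\epsilon/N_c^3,1/N_c^4)$, and this expression is itself of that order.
We arrive at our main result,
\begin{equation}\label{A}
\mbox{(A)}\qquad
15\,\delta_{\frac12}^2-6\,\delta_{\frac32}^2=Y^2-\tfrac52Z^2
+O\!\left(\frac{\epsilon+1/N_c}{N_c^3}\right).
\end{equation}
The splittings $\delta_J$ are generically of size $\epsilon+1/N_c$. Relation (A)
therefore fixes either of them up to $O(1/N_c^3)$, whatever the value of $m_Q$.
It contains only physical masses, and needs no flavor symmetry beyond isospin.

Two linear relations are also free of mixing angles:
\begin{align}
\mbox{(B)}\qquad&\tfrac34M_{1,\frac52}+\tfrac14M_{2,\frac12}-M_{0,\frac32}
=M_\Delta-M_N+O(1/N_c^2)\,,\label{B}\\
\mbox{(C)}\qquad&2T_{\frac12}+4T_{\frac32}
=6M_{0,\frac12}+3M_{1,\frac52}+3M_{2,\frac12}+O(1/N_c^2)\,.\label{C}
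\end{align}
The first is the difference of Eqs.~(\ref{R4}) and (\ref{R5}), divided by four.
The second is the sum of Eqs.~(\ref{R1}), (\ref{R3}) and (\ref{R5}) with
weights $-3$, $-2$ and $3$.

\subsection{Heavy pentaquarks}

For $m_Q\to\infty$ the $m_{IS}$ become the masses of the nonstrange members of
$\mathbf{\overline6}_1$, $\mathbf{15}_{0,1,2}$ and $\mathbf{15'}_1$.
Equations~(\ref{R1}) and (\ref{R3}) are then relations (I) and (II) of
Ref.~\cite{PS}, the first with the accuracy found in Ref.~\cite{MW}. To compare
with (A), attribute any violation ${\cal R}_1$ to $m_{21}$. This shifts $Y$ by
$\frac{10}3{\cal R}_1$ and $Z$ by $\frac{11}3{\cal R}_1$. Since
$Z\simeq2Y\simeq2c_2$, one finds $F=30c_2{\cal R}_1+O(1/N_c^4)$. In this limit
(A) is thus equivalent to ${\cal R}_1=O(1/N_c^3)$.

At finite $m_Q$, the off-diagonal elements $x_\pm=O(\epsilon)$ compete with
level spacings of order $1/N_c$. An expansion of the masses in $1/m_Q$ therefore
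proceeds in powers of $N_c\epsilon$. Relation (A) holds to all orders in this
parameter.

If $N_c\epsilon\ll1$, the splittings of the heavy quark spin doublets are
$\Delta_{IS}=(S+\frac12)g_{IS}$. They are of order $N_c^0/m_Q$, and at leading
order
\begin{equation}\label{ratios}
\Delta_{01}:\Delta_{11}:\Delta_{12}:\Delta_{21}=6:3:5:-3\,.
\end{equation}
Equation~(\ref{R5}) and the ratio $\Delta_{12}/\Delta_{11}=5/3$ were obtained in
Ref.~\cite{MW}, where the splittings were counted as $O(1/(N_cm_Q))$. The former
keeps its absolute accuracy, and so gains one order in relative accuracy. The
equality $\Delta_{01}=M_{\Sigma_Q^*}-M_{\Sigma_Q}$ proposed there does not
survive, since its two sides scale with different powers of $N_c$. The new
relations (\ref{R2}) and (\ref{R6}) determine both mixing matrix elements from
the doublet splittings.

\subsection{Light pentaquarks}

For $\bar Q=\bar s$, the states with $I=0,1,2$ are the strangeness $+1$ members
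of the $\mathbf{\overline{10}},\mathbf{27},\mathbf{35}$. The leading term
$b_0\,\mathbf j\cdot\mathbf K$ sorts them into two towers, labelled by the spin
${\cal K}=\frac12,\frac32$ of $\mathbf K+\mathbf j$. Their separation is
\begin{equation}\label{split}
\mathbf{\overline{10}}_{\frac32}-\mathbf{\overline{10}}_{\frac12}
=\tfrac32b_0+O(1/N_c)=O(N_c^0)\,.
\end{equation}
We will see in Sec.~IV that one-gluon exchange already gives $b_0\ne0$. The
degeneracy of the two towers predicted in Ref.~\cite{PS} is thus absent. This is
consistent with the scattering approach \cite{CoLe}, which relates only states
of equal ${\cal K}$.

For $b_0\ne0$ of order one, relation (A) can be linearized. Define $\delta_J$ as
the ${\cal K}=\frac32$ mass minus the ${\cal K}=\frac12$ mass. Up to $O(1/N_c)$
we have $\alpha=\frac92b_0$ and $\beta=-9b_0$. Expanding the square roots of
Eq.~(\ref{squares}) gives
\begin{equation}
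5\delta_{\frac12}-2\delta_{\frac32}
=y+\frac{10}{27b_0}(u^2-v^2)+O(1/N_c^3)=Y+O(1/N_c^3)\,,
\end{equation}
where the last step uses Eqs.~(\ref{Yy}) and (\ref{uvz}). The isovector members
of the ${\cal K}=\frac32$ tower have masses
$\mathbf{27}^*_J=\frac12(T_J+\delta_J)$, so
\begin{equation}\label{Alight}
\mbox{(A$'$)}\qquad
10\,(\mathbf{\overline{10}}_{\frac32})+6\,(\mathbf{27}^*_{\frac32})
+5\,(\mathbf{35}_{\frac12})
=15\,(\mathbf{27}^*_{\frac12})+6\,(\mathbf{27}_{\frac52})+O(1/N_c^3)\,.
\end{equation}
This holds for the strangeness $+1$ states with isospin symmetry alone, and for
the whole multiplets in the SU(3) limit. The earlier relations among these
states \cite{CoLe,PS} have $O(1/N_c)$ corrections.

\subsection{Heavy pentaquarks with strange quarks}

Let now $N_s$ of the quarks be strange, with $\bar Q=\bar c,\bar b$. The
derivation of Eq.~(\ref{rule}) is unchanged, and does not use SU(3) symmetry. We
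consider the states with $|S-I|=1+N_s/2$.

A symmetric state of nonstrange quarks has equal spin and isospin, and the
strange quarks contribute at most $N_s/2$ to $|S-I|$. These states therefore do
not occur in the symmetric representation, so $\Pi=1$ on them. For the same
reason quark $n$ must be nonstrange. Each state is then the product of this
quark with one definite ground state baryon $B$, and its diagonal mass is
$M_B+\langle h\rangle$. We use the five states
\begin{equation}
\begin{array}{c|ccccc}
(N_s;I,S)&(0;1,0)&(1;\frac32,0)&(0;1,2)&(1;\frac12,2)&(2;0,2)\\ \hline
B&N&\Sigma&\Delta&\Sigma^*&\Xi^*
\end{array}
\end{equation}
and indicate $N_s$ by a superscript on the masses.

Only the part of $h$ conserving the core strangeness contributes. Such an
$r$-body operator is a polynomial of degree $r$ in the nonstrange generators,
$N_s$, and the strange quark spin $\mathbf S_s$. Equation~(\ref{G}) holds with
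$N_c\to N_c-N_s$. Hence $h$ is regular if $N_s$ and $\mathbf S_s$ are each
assigned degree one.

Since $\mathbf S=\mathbf R+\mathbf K+\mathbf S_s$, our states have $K=1$, with
$\mathbf K+\mathbf S_s$ of maximal spin. Through $O(1/N_c)$, the
$\mathbf j$-independent part of $\langle h\rangle$ is then a combination of $1$,
$N_s$, $\langle\mathbf K\cdot\mathbf S_s\rangle=N_s/2$ and $\langle D\rangle$.
The projection theorem gives $\langle D\rangle=I$ for $S>I$, and $-I-1$ for
$S<I$. On the five states this is $-2,-\frac52,1,\frac12,0$. Thus
$\langle h\rangle$ changes by the same amount under $N\to\Sigma$ and
$\Delta\to\Sigma^*$, and
\begin{equation}\label{S1}
\big(m^{(1)}_{\frac32,0}-m_{10}\big)-\big(m^{(1)}_{\frac12,2}-m_{12}\big)
=(M_\Delta-M_N)-(M_{\Sigma^*}-M_\Sigma)+O(1/N_c^2)\,.
\end{equation}
In the heavy quark limit this is a relation among physical masses.

The three states with $J=\frac52$ are unmixed for any $m_Q$. For $J_z=\frac52$
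they are products of highest weight states of
$\mathbf R,\mathbf K,\mathbf S_s,\mathbf j$. Any operator of degree at most one,
with or without $\mathbf j$, then has an expectation value linear in $N_s$ and
$I=1-N_s/2$. Its second difference vanishes, so
\begin{equation}\label{S2}
M_{1,\frac52}-2M^{(1)}_{\frac12,\frac52}+M^{(2)}_{0,\frac52}
=M_\Delta-2M_{\Sigma^*}+M_{\Xi^*}+O(1/N_c^2)\,.
\end{equation}
Equations~(\ref{S1}) and (\ref{S2}) hold to all orders in $m_s$.

\section{Quark model tests}

The quark model with color-spin interactions \cite{CQM} can be solved at any
$N_c$, and provides a check independent of Sec.~III. Its hyperfine Hamiltonian
is
\begin{equation}
H_{\rm hyp}=-V\sum_{i<k}(\lambda_i^A\lambda_k^A)(\vec\sigma_i\cdot\vec\sigma_k)
-\bar V\sum_i(\lambda_i^A\lambda_{\bar Q}^A)
(\vec\sigma_i\cdot\vec\sigma_{\bar Q})\,,
\end{equation}
with $V\sim1/N_c$ and $\bar V\sim\epsilon/N_c$ from one-gluon exchange. The
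color factors are $\lambda_i^A\lambda_k^A=2P^c_{ik}-2/N_c$ and
$\lambda_i^A\lambda_{\bar Q}^A=-2E_i+2/N_c$. We use $P^c_{ik}=-P_{ik}$ in the
first sum and Eq.~(\ref{converse}) in the second. The result is
\begin{equation}\label{QM}
{\cal M}=\mbox{const}+4V\,\mathbf I^2+\frac{4V}{N_c}\mathbf S^2
+8\bar V\left[(N_c+1)\,\Pi\,\mathbf j\cdot\mathbf s\,\Pi
-\frac1{N_c}\,\mathbf j\cdot\mathbf S\right].
\end{equation}
For $\bar V=0$ and $N_c=3$ this is the mass formula of Ref.~\cite{PS}.

The same interaction splits the vector and pseudoscalar $\bar Qq$ mesons by
$m_V-m_P=8\bar V(N_c^2-1)/N_c$. The matrix elements in Eq.~(\ref{js}) give
\begin{equation}
M_{0,\frac32}-M_{0,\frac12}=\frac34\,\frac{N_c+2}{N_c+1}\,(m_V-m_P)\,.
\end{equation}
This stays finite as $N_c\to\infty$, and is an explicit example of
Eq.~(\ref{split}).

More generally, the same reduction shows that any two-body interaction on
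these states gives
\begin{equation}
{\cal M}=c_0+c_1\mathbf I^2+c_2D+b_1\,\mathbf j\cdot\mathbf S
+2b\,\Pi\,\mathbf j\cdot\mathbf s\,\Pi\,.
\end{equation}
With $w=c_2-b_1$ and $\eta=1/(N_c+1)$, Eq.~(\ref{js}) yields
\begin{align}
p&=w-(\tfrac12-2\eta)b\,,&x_-^2&=(1-2\eta)b^2\,,&Y&=w+(\tfrac92-12\eta)b\,,
\nonumber\\
q&=2w-(1-\eta)b\,,&x_+^2&=(1+4\eta)b^2\,,&Z&=2w-6\eta b\,.
\end{align}
Both sides of Eq.~(\ref{A}) are then equal to
\begin{equation}
-9w^2+9(1+4\eta)\,wb+\left(\tfrac{81}4-108\eta+54\eta^2\right)b^2\,.
\end{equation}
Relation (A) is therefore exact for two-body forces, at every $N_c$ and $m_Q$.
The same is true of (C), since the left-hand sides of Eqs.~(\ref{R1}),
(\ref{R3}) and (\ref{R5}) vanish. Relation (B) is exact in the model
(\ref{QM}), where $c_1=4V(1+1/N_c)=\frac13(M_\Delta-M_N)$.

\section{Phenomenology}

In the absence of measured pentaquark masses, numerical predictions come from
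the relations which involve ordinary baryons. The right-hand side of (B) is
293 MeV, for $\bar s$, $\bar c$ and $\bar b$ alike. Those of Eqs.~(\ref{S1}) and
(\ref{S2}) are about $101$ MeV and $-5$ MeV. The customary estimates of the
$1/N_c^2$ and $1/N_c^3$ corrections to a mass are 30 MeV and 10 MeV
\cite{JM,MW}.

The quark model at $N_c=3$ indicates how much the antiquark mass matters. We
take $V=(M_\Delta-M_N)/16=18.3$ MeV, and for charm
$\bar V=\frac3{64}(m_{D^*}-m_D)=6.6$ MeV. Measured from $m_{10}$ in MeV, the
matrices (\ref{mix}) are
\begin{equation}
{\cal M}_{\frac12}=\begin{pmatrix}0&52.8\\52.8&66.4\end{pmatrix},\qquad
{\cal M}_{\frac32}=\begin{pmatrix}40.0&83.5\\83.5&93.6\end{pmatrix},
\end{equation}
while $m_{01}=-97.6$, $m_{21}=341.6$ and $M_{1,5/2}=181.6$. The mixing angles
are $29^\circ$ and $36^\circ$, so the charmed states are far from the heavy quark
limit. Suppose that each eigenstate is labelled by its dominant value of $S$,
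and the spin averages are inserted into relations (I) and (II) of
Ref.~\cite{PS}. These then fail by about 17 MeV and 20 MeV, although they are
exact in the model for $m_Q\to\infty$. Relations (A)--(C) have no such error.

For the light states we set $\bar V=V$. Measured from $m_{10}$ in units of $V$,
the masses are
\begin{equation}
\begin{array}{ccccccc}
\mathbf{\overline{10}}_{\frac12}&\mathbf{\overline{10}}_{\frac32}&
\mathbf{27}_{\frac12}&\mathbf{27}_{\frac32}&\mathbf{27}_{\frac52}&
\mathbf{35}_{\frac12}&\mathbf{35}_{\frac32}\\ \hline
-\frac{56}3&\frac43&\ \frac83(1\pm\sqrt{10})\ &\ \frac{40}3,\,-12\ &
\frac{40}3&\frac{88}3&\frac{40}3
\end{array}
\end{equation}
where the upper state of each pair is the $\mathbf{27}^*$. The two
antidecuplets are split by $20V\simeq370$ MeV. The linearized relation (A$'$)
predicts $\mathbf{27}^*_{1/2}=\frac{32}3V$, against the exact $11.10\,V$. The
difference is 8 MeV, in a spectrum which spans 880 MeV. The leading order
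pattern alone is a poor approximation at $N_c=3$. For example, the model gives
$g_{11}/g_{01}=-\frac15$, where Eq.~(\ref{ratios}) corresponds to $\frac12$.

\section{Conclusions}

We have derived the $1/N_c$ expansion for the masses of the negative parity
pentaquarks with the color of the antiquark taken into account. The antiquark
and one quark count as a single body, which makes the hyperfine interaction an
$O(N_c^0)$ effect. For nonstrange quarks, the mass operator is generated to all
orders by the eight operators of Eq.~(\ref{basis}) and powers of $\mathbf I^2$.

This leads to the mass relation (A), which reaches $O(1/N_c^3)$ accuracy for any
antiquark mass. That accuracy was previously available only for an infinitely
heavy antiquark. For the light exotics, (A) reduces to the linear relation
(A$'$), two orders beyond earlier results. Relation (B) and
Eqs.~(\ref{S1}), (\ref{S2}) tie the pentaquark spectrum to measured baryon
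masses.

The results rest on the effective Hamiltonian (\ref{H}), and do not establish
that the states exist or are narrow. We have not treated the nonexotic light
multiplets, in which the antiquark can annihilate. Since (A) is exact for
two-body forces, a violation found in a dynamical calculation would measure
many-body forces, or effects beyond a single $s$-wave orbital.

\appendix

\section{Matrix elements}

We first derive Eq.~(\ref{G}). A symmetric state of $\nu$ nonstrange quarks has
spin and isospin $\ell=\nu/2,\nu/2-1,\dots$, and on it \cite{DJM2}
\begin{equation}\label{ids}
S_c^iG_c^{ia}=\tfrac14(\nu+2)I_c^a\,,\qquad
G_c^{ia}G_c^{ia}=\tfrac3{16}\nu(\nu+4)-\tfrac12\ell(\ell+1)\,.
\end{equation}
Both $G_c$ and $X$ carry spin one and isospin one. By the Wigner-Eckart theorem,
$\langle\ell'|G_c|\ell\rangle=-r_{\ell'\ell}\langle\ell'|X|\ell\rangle$. We
choose phases such that $r_{\ell+1,\ell}=r_{\ell,\ell+1}\ge0$. Since
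$S_c^iX^{ia}=-I_c^a$, the first identity gives $r_{\ell\ell}=(\nu+2)/4$.

Each allowed intermediate multiplet $\ell'$ contributes $(2\ell'+1)/(2\ell+1)$
to $X^{ia}X^{ia}$. The second identity thus reads
\begin{equation}
\sum_{\ell'=|\ell-1|}^{\ell+1}\frac{2\ell'+1}{2\ell+1}\,r_{\ell'\ell}^2
=\tfrac3{16}\nu(\nu+4)-\tfrac12\ell(\ell+1)\,.
\end{equation}
This fixes $r_{\ell+1,\ell}$ recursively, starting from the lowest $\ell$.
Substitution shows that the solution is
\begin{equation}
16\,r_{\ell'\ell}^2=(\nu+2)^2-\left[\ell'(\ell'+1)-\ell(\ell+1)\right]^2,
\end{equation}
which is Eq.~(\ref{G}) for $\nu=N_c$.

We next give the exact matrix elements of $\mathbf j\cdot\mathbf s$. A mixed
symmetric state with $S\ne I$ has core spin $\ell=(S+I)/2$. In the state with
$I=S=1$, the core spins $\frac32$ and $\frac12$ have probabilities
$\frac13(1+4\eta)$ and $\frac23(1-2\eta)$, with $\eta=1/(N_c+1)$
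\cite{CCGL,PS,MW}. The operator $\mathbf s$ conserves $\ell$, and its diagonal
part is $\pm\mathbf S/(2\ell+1)$ for $S=\ell\pm\frac12$. Its off-diagonal
elements are proportional to the amplitude of the core spin shared by the two
states. They are normalized at $\eta=0$, where $2\Pi_0\mathbf s\Pi_0=\mathbf K$.
For $2\,\Pi\,\mathbf j\cdot\mathbf s\,\Pi$ we obtain
\begin{equation}\label{js}
(g_{01},g_{11},g_{12},g_{21})
=\left(1,\ \tfrac12-2\eta,\ \tfrac12,\ -\tfrac12\right),\qquad
x_-=\sqrt{1-2\eta}\,,\qquad x_+=\sqrt{1+4\eta}\,.
\end{equation}
These values test the general expansion (\ref{all}). They give
\begin{equation}
{\cal R}_2=3-6\eta-4\sqrt{1-2\eta}+\sqrt{1+4\eta}=6\eta^3+O(\eta^4)\,,
\end{equation}
in which the first three orders cancel, as Eq.~(\ref{R2}) requires.

\end{document}
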